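\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cum}{\mathfrak{c}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title[Freeness of all orders]{Freeness of all orders and local eigenvalue statistics induced by products of randomized Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Farrell showed that a randomly signed and permuted Hadamard matrix can replace a Haar unitary matrix in Voiculescu's theorem on asymptotic freeness. We determine how many Hadamard factors are needed to replace it at every order. Consider a product of $L$ arbitrary Hadamard matrices separated by independent uniform monomial matrices. Conjugation by this product induces the Haar limiting moments of all orders as soon as $L\geq3$, and arbitrary words in it have these limits as soon as $L\geq4$. Neither number can be lowered. We also prove that a bounded number of factors reproduces the Haar eigenvalue statistics of every self-adjoint polynomial on each mesoscopic scale, as well as the Tracy--Widom law for free sums. A polylogarithmic number of factors reaches the scale of the bulk spacing.
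\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Conjugation by independent Haar unitary matrices makes deterministic matrices asymptotically free \cite{Voi}. Anderson and Farrell \cite{AF} isolated an estimate responsible for this fact and called the ensembles that satisfy it \emph{asymptotically liberating}. Their main example is a Hadamard matrix conjugated by a random signed permutation matrix. They called it a fake Haar unitary and asked for further examples with little randomness. A Haar unitary has $N^2$ random parameters, whereas a randomized Fourier matrix has $O(N)$ of them and can be applied in $O(N\log N)$ operations.

Freeness describes only the first member of a hierarchy. The \emph{limiting moments of order $n$} of a family of random matrices are the limits
\begin{equation}\label{eq:hier}
\lim_{N\to\infty}N^{n-2}\,\cum_n[\Tr Y_1,\dots,\Tr Y_n],
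\end{equation}
where $\cum_n$ is the classical cumulant and the $Y_i$ are products of matrices from the family. For Haar conjugation these limits are governed by freeness of second order \cite{MSS} and of higher order \cite{CMSS}. Finer information is also available in the Haar case. Under regularity assumptions, $A+UBU^*$ has the GUE correlation functions in the bulk \cite{CL} and a Tracy--Widom largest eigenvalue \cite{JP}.

Vazquez-Becerra \cite{VB} began the study of \eqref{eq:hier} for liberating ensembles. Using Gauss sums, he computed moments of second order for several ensembles built on the Fourier matrix and found that they depend on the ensemble. He also proved that the cumulants in \eqref{eq:hier} are bounded for the whole class of \cite{AF}. For $n\geq3$ this bound misses the Haar order of magnitude by the factor $N^{n-2}$. Moments of higher order and general Hadamard matrices are left open in \cite{VB}.

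Related products appear in quantum information as unitary designs. They have been built from permutations and the Fourier matrix \cite{HL}, from phases in two unbiased bases \cite{NHKW}, and from permutations, phases and Clifford matrices \cite{MPSY}. Random walks with a spectral gap in all representations are treated in \cite{HLT,BH}. In these works, matching the Haar moments of degree $t$ with small relative error takes a number of repetitions at least proportional to $t$. For \eqref{eq:hier} one needs a single ensemble that serves all orders and all words.

\subsection{Objectives and main results}

Our aim is to find the shortest such product and to see how much of the Haar spectrum it retains. A \emph{Hadamard matrix} is an $N$-by-$N$ unitary matrix whose entries all have modulus $N^{-1/2}$. A \emph{monomial matrix} is a permutation matrix times a diagonal unitary matrix.

\begin{definition}
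A \textbf{Hadamard chain of length $L$} is a random matrix
\[
U=W_0H_1W_1H_2\cdots H_LW_L,
\]
where $H_1,\dots,H_L$ are arbitrary deterministic Hadamard matrices and $W_0,\dots,W_L$ are independent and uniformly distributed on the group of monomial matrices.
\end{definition}

Fix $q$, and let $U_1,\dots,U_q$ be independent chains of length $L$. A \emph{word} is a product of letters $U_i$, $U_i^*$ and of deterministic matrices of norm at most one. It is \emph{balanced} if, for each $i$, the letters $U_i$ and $U_i^*$ occur equally often. Thus all words produced by conjugation are balanced. In the next three theorems, a prime means that the chains have been replaced by independent Haar unitary matrices.

\begin{theorem}\label{thm:all}
For every $n\geq1$ and all words $Y_1,\dots,Y_n$,
\[
\cum_n[\Tr Y_1,\dots,\Tr Y_n]-\cum_n[\Tr Y_1',\dots,\Tr Y_n']=
\begin{cases}
O(N^{3-L-n})&\text{if $L\geq3$ and the words are balanced},\\
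O(N^{4-L-n})&\text{if $L\geq4$}.
\end{cases}
\]
The constants depend only on $L$, $n$ and the number of letters.
\end{theorem}

In both cases the normalized cumulants in \eqref{eq:hier} differ from their Haar values by $O(N^{-2})$. By \cite{CMSS}, conjugation by independent chains of length three therefore makes bounded deterministic families with limiting distributions asymptotically free of all orders. Both thresholds are exact.

\begin{theorem}\label{thm:sharp}
Let $U$ be a chain of length $L$, and let $N\geq8$.
\begin{enumerate}
\item Let $f=\Tr U$. Then $\cum_4[f,f,\bar f,\bar f]=(-1/N)^L$. If $L=3$ and the $H_j$ are real, then
\[
N^6\,\cum_8[f,f,f,f,\bar f,\bar f,\bar f,\bar f]\longrightarrow54 .
\]
Both cumulants vanish for a Haar unitary.
\item Let $f=\Tr(AUAU^*)$, where $A$ is diagonal with entries $\pm1$ and trace zero. If $L=1$, then $f=0$, while $\operatorname{Var}f'\to1$. If $L=2$ and the $H_j$ are real, then
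\[
N^2\big(\cum_4[f,f,f,f]-\cum_4[f',f',f',f']\big)\longrightarrow3 .
\]
\end{enumerate}
\end{theorem}

The case $L=1$ of (2) also shows that the covariance formula of \cite[Theorem 5]{VB} needs the restriction $m_1+m_2>2$, which is used in the argument there.

We turn to eigenvalues. Say that $\varphi=\varphi_N:\mathbb R\to\mathbb R$ is \emph{smooth at scale} $\eta\leq1$ if $\sup|\varphi^{(j)}|\leq a^{j+1}(j!)^2\eta^{-j}$ for all $j\geq0$, with $a$ independent of $N$. This class contains the constants and the rescalings of compactly supported Gevrey functions of order two.

\begin{theorem}\label{thm:local}
Let $X$ be a fixed self-adjoint polynomial in $U_1,\dots,U_q$, their adjoints, and deterministic matrices of norm at most one.
\begin{enumerate}
\item Let $\varphi_1,\dots,\varphi_k$ be smooth at scale $\eta$. Suppose that $\eta\geq N^{-1+\epsilon}$ and $L\geq200/\epsilon$, or that $\eta\geq N^{-1}$ and $L\geq\log^{11}N$. Then, for every $D>0$,
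\[
\Big|\E\prod_{i=1}^k\Tr\varphi_i(X)-\E\prod_{i=1}^k\Tr\varphi_i(X')\Big|\leq N^{-4}\,\E\prod_{i=1}^k|\Tr\varphi_i(X')|+O(N^{-D}).
\]
\item Suppose that $L\geq10^4$ and that $X'$ has on average at most $N^{0.26}$ eigenvalues in the interval $[E_N-N^{-1/2}\log N,\infty)$. Then
\[
\PP(\lambda_{\max}(X')\leq E_N)\leq\PP(\lambda_{\max}(X)\leq E_N+N^{-0.7})+o(1),
\]
and the same inequality holds with $X$ and $X'$ interchanged.
\end{enumerate}
\end{theorem}

Part (1) assumes nothing about the spectrum of $X'$. Whenever the correlation functions of the Haar model converge on one of these scales, those of the chain model have the same limits. In particular, the bulk universality of \cite{CL} holds for chains of length $\log^{11}N$. Under the assumptions of \cite{JP}, the square-root decay at the edge and the rigidity theorem of \cite{BES} bound the count in part (2) by $N^{1/4+o(1)}$. Hence the largest eigenvalue of $A+UBU^*$ has the Tracy--Widom limit for chains of bounded length. We have not optimized the constants in Theorem \ref{thm:local}.

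All three theorems rest on one estimate, Proposition \ref{prop:key}. A traceless tensor fixed by the monomial matrices lives mostly on tuples with few distinct entries. An uncertainty principle prevents this from happening in two incoherent bases at once. The resulting gain is exponential in the degree, so it can compete with the dimension of the representation.

\subsection{Organization of this paper}

Section \ref{sec:pre} fixes notation and recalls a bound on Haar cumulants. Section \ref{sec:fixed} proves the estimate just described. Theorems \ref{thm:all} and \ref{thm:sharp} are proved in Section \ref{sec:orders}. Section \ref{sec:high} compares chains with Haar measure on polynomials of growing degree, and Section \ref{sec:local} deduces Theorem \ref{thm:local}. Section \ref{sec:end} contains concluding remarks.

\section{Preliminaries}\label{sec:pre}

The letters $C,c$ denote positive constants independent of $N$, and $N$ is assumed large in asymptotic statements. Integrals without a specified measure are Haar integrals.

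\subsection{Partitions and cumulants}

Write $[n]=\{1,\dots,n\}$ and $[\pm m]=\{\pm1,\dots,\pm m\}$. Let $P(n)$ be the lattice of partitions of $[n]$ and $\mu$ its M\"obius function. The kernel $\ker\jj$ of a function $\jj$ is the partition of its domain into level sets. The cumulant $\cum_n[x_1,\dots,x_n]$ is the coefficient of $s_1\cdots s_n$ in $\log\E\exp\sum s_ix_i$, which may be computed modulo the $s_i^2$.

\subsection{Polynomials and representations}

Let $\mathcal P_t$ be the space of functions on the unitary group that are polynomials of degree at most $t$ in the entries and their conjugates. Then $\dim\mathcal P_t\leq(3N^2)^t$. The \emph{degree} of an irreducible representation $\rho$ is the least $a+b$ for which $\rho$ occurs in $g^{\otimes a}\otimes\bar g^{\otimes b}$. It equals $\sum|\lambda_i|$, where $\lambda$ is the highest weight. The space $\mathcal P_t$ is spanned by the matrix coefficients of the representations of degree at most $t$.

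Let $d_\rho$ be the dimension of $\rho$. For a probability measure $\nu$, put $\hat\nu(\rho)=\int\rho\,d\nu$ and
\[
h_\rho(g)=d_\rho\Tr\big(\hat\nu(\rho)^*\rho(g)\big),\qquad h=\sum_{\deg\rho\leq t}h_\rho,\qquad
\varepsilon_t(\nu)=\sum_{0<\deg\rho\leq t}d_\rho^2\,\|\hat\nu(\rho)\|.
\]
Schur orthogonality gives
\begin{equation}\label{eq:density}
\int f\,d\nu=\int fh\quad\text{for } f\in\mathcal P_t,\qquad\qquad\|h-1\|_\infty\leq\varepsilon_t(\nu).
\end{equation}
For independent matrices the functions $h$ multiply.

A vector is called \emph{fixed} if every monomial matrix fixes it. Let $P_\rho$ be the projection onto the fixed vectors of $\rho$. The law $\nu$ of a chain satisfies
\begin{equation}\label{eq:chain}
\hat\nu(\rho)=P_\rho\,\rho(H_1)\,P_\rho\cdots\rho(H_L)\,P_\rho .
\end{equation}

Let $g^{(m)}=g^{\otimes m}\otimes\bar g^{\otimes m}$ act on $V_m=(\C^N)^{\otimes2m}$. We call the tensor factors \emph{legs} and label them by $[\pm m]$, with $\bar g$ acting on the negative ones. A vector of $V_m$ is then a function of $\jj:[\pm m]\to[N]$. A \emph{contraction} equates the indices of one positive and one negative leg and sums over their common value. Contractions commute with the group action. Their common kernel $T_m$ is the space of \emph{traceless} tensors. If $P_\rho\neq0$, scalar matrices act trivially, so $\deg\rho=2m$ and $\rho$ occurs in $V_m$. By minimality of the degree, it occurs in $T_m$.

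A partition of $[\pm m]$ is \emph{neutral} if each block has as many positive as negative elements. The fixed vectors of $V_m$ are the functions of $\ker\jj$ that vanish unless $\ker\jj$ is neutral. They are spanned by the indicators $\Delta_\pi$ of the sets $\{\ker\jj\geq\pi\}$, with $\pi$ neutral. Since $\langle\Delta_\pi,\Delta_\theta\rangle=N^{\#(\pi\vee\theta)}$, the vectors $N^{-\#\pi/2}\Delta_\pi$ are orthonormal up to $O(N^{-1/2})$ for fixed $m$.

\subsection{Cumulants of Haar unitary matrices}

For fixed words in independent Haar unitaries and any sequence of deterministic contractions, it is known that
\begin{equation}\label{eq:haar}
\cum_n[\Tr Y_1',\dots,\Tr Y_n']=O(N^{2-n}).
\end{equation}
This goes back to \cite{Col,MSS}. In the stated generality it is the case of zero potential of the main theorem of \cite{Buc}. We need it in the following form. Put $\tr=N^{-1}\Tr$, and let $\tr_\sigma$ be the product of normalized traces along the cycles of a permutation $\sigma$.

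\begin{lemma}\label{lem:haar}
Suppose that $Y'_1,\dots,Y'_n$ are non-constant words with $r$ letters in total, and that each letter is followed by its own matrix $A_1,\dots,A_r$. Then
\[
\cum_n[\Tr Y_1',\dots,\Tr Y_n']=N^{2-n}\sum_{\sigma\in S_r}a_\sigma(N)\tr_\sigma(A_1,\dots,A_r),
\]
where the coefficients $a_\sigma(N)$ are bounded and do not depend on the matrices.
\end{lemma}

\begin{proof}
The Weingarten formula \cite{Col} gives this expansion with rational functions $a_\sigma$. The functions $\tr_\sigma$ are linearly independent on $r$-tuples of $r$-by-$r$ matrices. Applying \eqref{eq:haar} to matrices of the form $B_k\otimes I_{N/r}$ shows that each $a_\sigma$ is bounded along the multiples of $r$. Being rational, it is bounded for all large $N$.
\end{proof}

\section{Tensors Fixed by Monomial Matrices}\label{sec:fixed}

For a unitary matrix $K$, let $\delta_m(K)$ be the largest operator norm of a submatrix with at most $m$ rows and $m$ columns. The $m$ largest entries of one row show that $\sqrt{m/N}\leq\delta_m(K)\leq1$. For a Hadamard matrix, $\delta_m\leq m/\sqrt N$.

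\begin{proposition}\label{prop:key}
There is an absolute constant $C_0$ with the following property. If $\rho$ is irreducible of degree $2m$, with $2\leq2m\leq N$, then every unitary $K$ satisfies
\[
\|P_\rho\,\rho(K)\,P_\rho\|\leq\big(C_0\,\delta_m(K)\big)^m .
\]
Moreover, $P_\rho=0$ if $m=1$.
\end{proposition}

For $u\in V_m$, let $u_k$ be the restriction of $u$ to the functions $\jj$ that take exactly $k$ values. A fixed vector satisfies $u=u_1+\dots+u_m$.

\begin{lemma}\label{lem:few}
Let $2m\leq N$ and let $u\in T_m$ be a fixed unit vector. Then $m\geq2$, and
\[
\|u_k\|\leq e^{2m}(m/N)^{(2k-m)/4}\qquad\text{for }k>m/2.
\]
\end{lemma}

\begin{proof}
Write $u(\jj)=\psi(\ker\jj)$. Let $M(\pi)=N(N-1)\cdots(N-\#\pi+1)|\psi(\pi)|^2$ be the mass carried by the kernel $\pi$, and put $M_k=\|u_k\|^2$.

Suppose that $\pi$ is neutral with $k$ blocks, one of which is a pair $p$. For another block $B$, let $\pi_{p,B}$ be obtained by merging $p$ with $B$. Contracting the legs of $p$ gives
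\[
(N-k+1)\psi(\pi)+\sum_{B\neq p}\psi(\pi_{p,B})=0.
\]
The Cauchy--Schwarz inequality with the weights $|B|$, whose sum is at most $2m$, yields
\[
M(\pi)\leq\frac{2m}{N-k+1}\sum_{B\neq p}\frac{M(\pi_{p,B})}{|B|}.
\]
Now sum over $\pi$ and $p$. Each $\pi$ has at least $2k-m$ pairs, because its other blocks have at least four elements. On the right, a block of size $b\geq4$ can be split in $b^2/4$ ways, each with weight $1/(b-2)$. Since $b^2/(4(b-2))\leq b/2$, every partition with $k-1$ blocks receives total weight at most $m$. Therefore
\[
(2k-m)M_k\leq\frac{4m^2}{N}M_{k-1}.
\]
For $m=1$ this would give $u=0$. In general, put $j=k-\lfloor m/2\rfloor$ and iterate, using $2k-m\geq j$. We obtain $M_k\leq(4m^2/N)^j/j!\leq e^{4m}(m/N)^j$, and $j\geq k-m/2$.
\end{proof}

\begin{lemma}\label{lem:unc}
For arbitrary $u,v\in V_m$ and $k,l\leq m$,
\[
|\langle u_k,K^{(m)}v_l\rangle|\leq9^m\,\delta_m(K)^{2m-k-l}\,\|u_k\|\,\|v_l\|.
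\]
\end{lemma}

\begin{proof}
Order the legs. Split $u_k=\sum_Au^A$ according to the set $A$ of legs at which a value of $\jj$ appears for the first time. Given $A$, split $v_l=\sum_Bv^{A,B}$ according to the set $B$ of first appearances in the restriction of $\jj$ to the complement of $A$. Then $A$ and $B$ are disjoint, and the set $R$ of remaining legs has at least $2m-k-l$ elements.

Let $Q_A$ be the coordinate projection onto $\{\jj:\jj(R)\subset\jj(A)\}$, and define $Q_B$ in the same way. Then $Q_Au^A=u^A$ and $Q_Bv^{A,B}=v^{A,B}$. Factor $K^{(m)}=K_BK_RK_A$ according to the legs acted on. Since $Q_A$ does not involve the legs in $B$, and $Q_B$ does not involve those in $A$,
\[
Q_AK^{(m)}Q_B=K_B\,(Q_AK_RQ_B)\,K_A .
\]
The middle operator is block diagonal with respect to the indices on $A\cup B$. Each block is a tensor product of $|R|$ submatrices of $K$ or $\bar K$, with rows $\jj(A)$ and columns $\jj(B)$. Its norm is thus at most $\delta_m(K)^{|R|}$. There are at most $3^{2m}$ pairs $(A,B)$.
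\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:key}}]
Realize $\rho$ in $T_m$, let $u,v$ be fixed unit vectors, and put $\delta=\delta_m(K)$. We have $\|u_k\|\leq e^{2m}\delta^{k-m/2}$ for all $k$. This is trivial for $k\leq m/2$, and otherwise follows from Lemma \ref{lem:few} and $\sqrt{m/N}\leq\delta$. The same bound holds for $v$. By Lemma \ref{lem:unc}, each of the $m^2$ terms $\langle u_k,K^{(m)}v_l\rangle$ has modulus at most $(9e^4\delta)^m$. We may take $C_0=36e^4$.
\end{proof}

\section{Moments of All Orders}\label{sec:orders}

\subsection{Chains of length three and four}

Regard $f_i=\Tr Y_i$ as a function of unitary matrices $g_1,\dots,g_q$. We may assume that no word is constant. Let $\cum^\nu$ denote cumulants for the chains and $\cum$ cumulants for Haar measure. The first step bounds the cumulants of the $f_i$ against a tensor power.

\begin{lemma}\label{lem:tilt}
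Let $G$ be a tensor product of $2m$ matrices, each equal to some $g_i$ or $\bar g_i$. Let $\mathcal K=\cum_{n+1}[G,f_1,\dots,f_n]$, computed entrywise. Then $\|\mathcal K\|=O(N^{-n})$. If the words are balanced, all entries of $\mathcal K$ are $O(N^{-m-n})$.
\end{lemma}

\begin{proof}
Each entry of $G$ is a product of $2m$ matrix entries. By the Leonov--Shiryaev formula for cumulants of products, $\mathcal K$ is a sum of boundedly many tensor products $\bigotimes_B\mathcal K_{B,S_B}$. Here $B$ runs over the blocks of a partition of the legs, and the sets $S_B$ are disjoint, possibly empty, with union $[n]$. The entries of $\mathcal K_{B,S}$ are the joint cumulants of one matrix entry for each leg in $B$ and of the $f_i$ with $i\in S$.

A matrix entry has the form $\Tr(g_iE)$ or $\Tr(g_i^*E)$, with $E$ a matrix unit, so Lemma \ref{lem:haar} applies. Put $p=|B|$. Cycles of $\sigma$ that contain no matrix unit contribute factors of modulus at most one. There is at least one other cycle. Those cycles together contribute a power $N^{-\ell}$, with $\ell\geq1$, times a product of $p$ entries of deterministic contractions in which each of the $2p$ free indices occurs once.

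Thus $\mathcal K_{B,S}$ is a sum of boundedly many arrays of this product form, with coefficients $O(N^{1-p-|S|})$. Such an array has entries at most one and Hilbert--Schmidt norm at most $N^{p/2}$. For $p=1$ it is a contraction. Hence $\|\mathcal K_{B,S}\|=O(N^{-|S|})$ for every $p$, which proves the first claim.

If the words are balanced, invariance under $g_i\mapsto zg_i$, $|z|=1$, shows that $\mathcal K_{B,S}=0$ for $p=1$. For $p\geq2$ we have $1-p\leq-p/2$. Multiplying over the blocks proves the second claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:all}}]
Let $t$ be the total number of letters, and let $h$ be the product of the functions in \eqref{eq:density} for $U_1,\dots,U_q$. Put $\kappa_S=\cum_{|S|+1}[h-1,(f_i)_{i\in S}]$. Modulo the $s_i^2$,
\[
\frac{\E\,e^{\sum s_if_i}}{\int e^{\sum s_if_i}}=1+\frac{\int(h-1)e^{\sum s_if_i}}{\int e^{\sum s_if_i}}=1+\sum_{S\neq\emptyset}\kappa_S\prod_{i\in S}s_i .
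\]
Taking logarithms gives the exact identity
\begin{equation}\label{eq:diff}
\cum_n^\nu[f_1,\dots,f_n]-\cum_n[f_1,\dots,f_n]=\sum_{\pi\in P(n)}\mu(\pi,1_n)\prod_{S\in\pi}\kappa_S .
\end{equation}

The function $h-1$ is a sum of boundedly many terms $h_\rho$, where $\rho=\rho_1\otimes\dots\otimes\rho_q$ is non-trivial. Only those with $P_{\rho_i}\neq0$ for all $i$ contribute. Then $\deg\rho_i=2m_i$, and $m=\sum m_i\geq2$. Realizing each $\rho_i$ in $T_{m_i}$, we can write $h_\rho=d_\rho\Tr(Z^*G)$, with $G$ as in Lemma \ref{lem:tilt} and $d_\rho\leq N^{2m}$. By \eqref{eq:chain} and Proposition \ref{prop:key}, $Z$ is a sum of boundedly many terms $z\,uv^*$. In each of them $z=O(N^{-mL/2})$, and $u,v$ are tensor products of fixed traceless unit vectors.

The first bound of Lemma \ref{lem:tilt} now gives
\[
\cum[h_\rho,(f_i)_{i\in S}]=O\big(N^{m(4-L)/2-|S|}\big).
\]
For balanced words we use $\ell^1$ norms instead. If $u\in T_m$ is a fixed unit vector, then $u_k$ has $O(N^k)$ non-zero entries, so Lemma \ref{lem:few} gives $\|u\|_{\ell^1}=O(N^{m/4})$. This bound is multiplicative under tensor products. The second bound of Lemma \ref{lem:tilt} therefore gives
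\begin{equation}\label{eq:bal}
\cum[h_\rho,(f_i)_{i\in S}]=O\big(N^{2m}N^{-mL/2}N^{m/2}N^{-m-|S|}\big)=O\big(N^{m(3-L)/2-|S|}\big).
\end{equation}
Since $m\geq2$, we get $\kappa_S=O(N^{4-L-|S|})$ when $L\geq4$, and $\kappa_S=O(N^{3-L-|S|})$ in the balanced case when $L\geq3$. Insert these bounds in \eqref{eq:diff}.
\end{proof}

\subsection{Shorter chains}

We use the classical decomposition of mixed tensors \cite{Koi}. For $2m\leq N$, all irreducible constituents of $T_m$ have degree $2m$, and $V_m$ is the direct sum of the spaces $\iota_\theta T_{m-j}$, $0\leq j\leq m$. Here $\theta$ runs over the $\binom mj^2j!$ matchings of $j$ positive with $j$ negative legs, and $\iota_\theta^*$ is the corresponding $j$-fold contraction. Let $v^{[j]}$ be the orthogonal projection of $v$ onto the sum of the spaces with a given $j$.

Between traceless tensors, $\iota_\theta^*\iota_{\theta'}$ equals $N^j$ if $\theta=\theta'$. Otherwise it has fewer than $j$ closed loops and is $O(N^{j-1})$. Consequently,
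\begin{equation}\label{eq:comp}
\|v^{[j]}\|\leq CN^{-j/2}\max_\theta\|\iota_\theta^*v\|.
\end{equation}
Note also that $\Delta_\pi^{[0]}=0$ if $\pi$ is neutral and contains a pair. Hence the fixed vectors of $T_2$ are the multiples of
\[
\phi=\Delta_{\mathbf 1}-\frac{\Delta_\alpha+\Delta_\beta}{N+1},
\]
where $\mathbf 1$ denotes a one-block partition and $\alpha,\beta$ are the two neutral pairings. For a Hadamard matrix $H$ we have $\langle\Delta_{\mathbf 1},H^{(2)}\Delta_{\mathbf 1}\rangle=1$, and $H^{(2)}$ fixes $\Delta_\alpha$ and $\Delta_\beta$. It follows that
\begin{equation}\label{eq:phi}
\|\phi\|^2=\frac{N(N-1)}{N+1},\qquad\langle\phi,H^{(2)}\phi\rangle=-\frac{\|\phi\|^2}{N}.
\end{equation}

There are $18$ partitions $\pi$ of $[\pm4]$ into two neutral blocks of size four. For each of them put $\xi_\pi=N^{-1}\phi\otimes\phi$, with one copy of $\phi$ on each block. Put also $\xi_0=N^{-1/2}\Delta_{\mathbf 1}\in V_4$. The $19$ vectors $\xi^{[0]}$ span the fixed vectors of $T_4$. The \emph{partner} of $\pi$ is obtained by exchanging the negative halves of its two blocks. Let $M(\pi,\pi')=1$ if $\pi'$ is $\pi$ or its partner, and let all other entries of the $19$-by-$19$ matrix $M$ be zero.

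\begin{lemma}\label{lem:M}
We have $\xi_\pi^{[0]}=N^{-1}\Delta_\pi+o(1)$ and $\xi_0^{[0]}=\xi_0+o(1)$ in norm, so these vectors are asymptotically orthonormal. For real Hadamard matrices $H$, the matrix with entries $N^2\langle\xi^{[0]},H^{(4)}\xi'^{[0]}\rangle$ converges to $M$.
\end{lemma}

\begin{proof}
A contraction inside one block annihilates $\xi_\pi$. Any number of contractions between the two blocks gives a vector of norm at most $N^{-1}\|\phi\|^2\leq1$. The $j$-fold contractions of $\xi_0$ have norm $1$ for $j\leq3$ and $\sqrt N$ for $j=4$. By \eqref{eq:comp}, each of the $19$ vectors satisfies $\|\xi^{[j]}\|=O(N^{-j/2})$ for $1\leq j\leq3$, and $\|\xi^{[4]}\|=O(N^{-3/2})$. Since $\|\phi-\Delta_{\mathbf 1}\|=O(1)$, the first claim follows. Proposition \ref{prop:key} then gives $\langle\xi^{[j]},H^{(4)}\xi'^{[j]}\rangle=O(N^{-5/2})$ for every $j\geq1$. We may therefore drop the superscripts $[0]$.

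We have $\langle\xi_0,H^{(4)}\xi_0\rangle=N^{-3}$. The entries of $H^{(2)}\phi$ with four equal indices are $\frac1N-\frac2{N+1}$, so $\langle\xi_0,H^{(4)}\xi_\pi\rangle=O(N^{-5/2})$.

It remains to compute $\Gamma=N^2\langle\xi_\pi,H^{(4)}\xi_{\pi'}\rangle$. As an operator on $\C^N\otimes\C^N$, the tensor $\phi$ is $\Phi=D-\frac2{N+1}\Sigma$. Here $D$ projects onto the span of the $e_x\otimes e_x$, and $\Sigma$ onto the symmetric tensors. As an operator on $N$-by-$N$ matrices, it is $\Psi=D_0-\frac1{N+1}\Sigma_0$. Here $D_0$ projects onto the traceless diagonal matrices, and $\Sigma_0$ onto all traceless matrices. Let a tilde denote conjugation by the action of $H$. There are four cases, according to how the blocks of $\pi$ and $\pi'$ meet.
\begin{enumerate}
\item If $\pi=\pi'$, then $\Gamma\to1$ by \eqref{eq:phi}.
\item If two blocks share exactly three legs, contracting those legs gives the partial trace of $\Phi\tilde\Phi$, which is $(\frac1N-\frac2{N+1})I$. The same holds for the other two blocks, so $\Gamma=O(1/N)$.
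\item If each intersection has one positive and one negative leg, then $\Gamma=\Tr(\Psi\tilde\Psi)^2$. As $H$ is Hadamard, $D_0\tilde D_0=0$. Thus $\Psi\tilde\Psi$ has $2N-2$ eigenvalues of size $O(1/N)$, and the others are $O(N^{-2})$. Hence $\Gamma=O(1/N)$.
\item If $\pi'$ is the partner of $\pi$, then $\Gamma=\Tr(\Phi\tilde\Phi)^2$. As $H$ is real, $H(x,y)^2=1/N$, so $D\tilde D$ is the projection onto the line spanned by $\sum e_x\otimes e_x$. Thus $\Phi\tilde\Phi$ has one eigenvalue $1+O(1/N)$, and its other eigenvalues are as in the previous case. Hence $\Gamma\to1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
(1) Let $a_m$ be the trace of $\E U^{(m)}$ on $T_m$, so that $a_0=1$ and $a_1=0$. For a Haar unitary, $a_m=0$ for all $m\geq1$. The decomposition of $V_m$ gives $\E|f|^{2m}=\sum_j\binom mj^2j!\,a_{m-j}$, and moments with unequal powers of $f$ and $\bar f$ vanish. Hence, up to total degree eight,
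\[
\E\,e^{sf+s'\bar f}=e^{ss'}\sum_m\frac{a_m(ss')^m}{(m!)^2}.
\]
The two cumulants in the statement are therefore $a_2$ and $a_4-18a_2^2$. By \eqref{eq:chain} and \eqref{eq:phi}, $a_2=(-1/N)^L$. For $L=3$, Lemma \ref{lem:M} gives $N^6a_4\to\Tr M^3=9\cdot2^3$. Finally, $72-18=54$.

(2) If $L=1$, then $U$ is Hadamard and $f=N^{-1}(\Tr A)^2=0$. On the other hand, Schur orthogonality gives $\operatorname{Var}f'=N^2/(N^2-1)$.

Let $L=2$. View $A$ as a vector of $V_1$, so that $f^m=\langle A^{\otimes m},U^{(m)}A^{\otimes m}\rangle$. Let $h_m$ be the sum of the $h_\rho$ of degree $2m$. It is orthogonal to $\mathcal P_{2m-1}$, and $h_1=0$. Put
\[
b_m=\int h_mf^m=\big\langle(A^{\otimes m})^{[0]},\E U^{(m)}(A^{\otimes m})^{[0]}\big\rangle .
\]
In \eqref{eq:diff} we have $\kappa_S=0$ if $|S|=1$, and $\kappa_S=b_2$ if $|S|=2$. If $|S|=4$, then \eqref{eq:bal} shows that $h_2$ and $h_3$ contribute $O(N^{-5/2})$, so $\kappa_S=b_4+O(N^{-5/2})$. The difference of the fourth cumulants is thus $b_4-3b_2^2+o(N^{-2})$.

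Since $\langle\phi,A^{\otimes2}\rangle\sim N$, equation \eqref{eq:phi} gives $b_2\sim N^{-1}$. Next, $\langle\Delta_\pi,A^{\otimes4}\rangle$ is a graph sum with $\#\pi$ vertices and four edges. It vanishes unless every connected component has an even number of edges, and then it equals $N^c$, where $c\leq\min(2,\#\pi)$ is the number of components. Hence $N^{-\#\pi/2}\langle\Delta_\pi,A^{\otimes4}\rangle$ equals $N$ for the three partitions with two blocks of the form $\{\pm i,\pm j\}$, and is $O(\sqrt N)$ otherwise. The projection of $N^{-1}A^{\otimes4}$ onto the fixed vectors is therefore the sum of the three corresponding $\xi_\pi^{[0]}$, up to $o(1)$. No two of these partitions are partners, and $M^2=2M$. Lemma \ref{lem:M} gives $b_4\sim6N^{-2}$, and $6-3=3$.
\end{proof}

\section{Polynomials of High Degree}\label{sec:high}

Local statistics involve polynomials whose degree grows with $N$. For these we discard a small event.

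\begin{proposition}\label{prop:high}
Let $U$ be a chain of length $L$. There is an event $\Omega$ with $\PP(\Omega^c)\leq e^{-\log^3N}$ such that the law $\nu$ of $U$ given $\Omega$ satisfies $\varepsilon_t(\nu)\leq N^{-5}$ in each of the following cases:
\begin{enumerate}
\item $t\leq N^{1-\epsilon}$ and $L\geq100/\epsilon$, for fixed $\epsilon\in(0,1)$;
\item $t\leq N^2$ and $L\geq C_1(1+t/N)\log^7N$, where $C_1$ is an absolute constant.
\end{enumerate}
\end{proposition}

\subsection{Submatrices of a product of two Hadamard matrices}

The bound $\delta_m\leq m/\sqrt N$ is useless beyond $m=\sqrt N$. Two factors do much better.

\begin{lemma}\label{lem:rip}
Let $H,H'$ be Hadamard matrices and $W$ a uniform monomial matrix. With probability at least $1-Ne^{-\log^4N/8}$,
\begin{equation}\label{eq:good}
\delta_s(HWH')\leq C\sqrt{s/N}\,\log^2N\qquad\text{for all }s\leq N/2.
\end{equation}
\end{lemma}

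\begin{proof}
Multiplying $W$ by a diagonal matrix of independent signs $\epsilon_j$ does not change its law. Conditionally on $W$, we may thus consider $K=\sum_j\epsilon_ja_jb_j^*$, where $(a_j)$ and $(b_j)$ are orthonormal bases with entries of modulus $N^{-1/2}$.

Let $\|B\|_{[s]}$ be the largest norm of an $s$-by-$s$ principal submatrix of $B$. We use the inequality of Rudelson and Vershynin \cite{RV}, in its complex form \cite[Section 12.5]{FR}. For $z_1,\dots,z_N\in\C^{2N}$ with entries bounded by $\kappa$, and for $s\leq N$, it states that
\[
\E\Big\|\sum\epsilon_jz_jz_j^*\Big\|_{[s]}\leq C\kappa\sqrt s\,\log^2N\,\Big\|\sum z_jz_j^*\Big\|_{[s]}^{1/2}.
\]
Take $z_j=(a_j,b_j)$. Then $K$ is an off-diagonal block of $\sum\epsilon_jz_jz_j^*$, and $\|\sum z_jz_j^*\|\leq2$. Hence $\E\delta_s(K)\leq C\sqrt{s/N}\log^2N$.

As a function of the signs, $\delta_s(K)$ is convex and $\sqrt{s/N}$-Lipschitz, because $|\langle x,a_j\rangle|\leq\sqrt{s/N}$ for every unit vector $x$ with at most $s$ non-zero entries. By \cite[Theorem 6.10]{BLM}, it exceeds its mean by $y\sqrt{s/N}$ with probability at most $e^{-y^2/8}$. Take $y=\log^2N$ and sum over $s$.
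\end{proof}

\subsection{Representations of large degree}

Proposition \ref{prop:key} stops at degree $N$. The next lemma goes past it by dominating $P_\rho$ with a polynomial of low degree in the Lie algebra. The use of the Casimir operator to treat all representations at once is suggested by \cite{HLT}.

\begin{lemma}\label{lem:boot}
Let $1\leq k\leq\min(N,\deg\rho)$, and let $\nu$ satisfy $\varepsilon_{8k}(\nu)\leq1$. Then $\|P_\rho\hat\nu(\rho)\|\leq2e^{-ck}$, where $c>0$ is an absolute constant.
\end{lemma}

We may assume that the highest weight satisfies $\sum\lambda_i=0$, since otherwise $P_\rho=0$. Let $E_{ij}$ be the images of the matrix units under the differential of $\rho$, and put $w_j=E_{jj}$. The $w_j$ commute and have integer eigenvalues. Let $\tau$ be the normalized trace on the space of $\rho$. The Casimir operator $\sum E_{ij}^*E_{ij}$ is the scalar
\begin{equation}\label{eq:cas}
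\Lambda=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\geq\sum_i\lambda_i^2+\frac N2\sum_i|\lambda_i|.
\end{equation}
Put $\sigma^2=\Lambda/(N(N+1))$. We need two facts about the distribution of the weights.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item Suppose that $F:\mathbb Z^N\to\mathbb R$ changes by at most $b$ under each step $e_i-e_j$. Then $f=F(w)-\tau F(w)$ satisfies $\tau(e^{\beta f})\leq\exp(\beta^2b^2\Lambda/N)$ for all real $\beta$.
\item We have $\tau(w_j)=0$, $\tau(w_j^2)=\sigma^2$ and $\tau(w_j^4)\leq C(\sigma^4+\sigma^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the Bakry--\'Emery argument; see \cite{HT} for its matrix version. Let $(X_a)$ be a Hilbert--Schmidt orthonormal basis of $\mathfrak{su}(N)$. Put $\partial_a=[d\rho(X_a),\cdot\,]$, $\mathcal L=\sum\partial_a^2$, and $\Gamma(x)=\sum(\partial_ax)^2$ for self-adjoint $x$. The maps $T_s=e^{s\mathcal L}$ average conjugations by $\rho$ over the heat kernel. They are therefore positive and unital, and they converge to $\tau$. Since $\mathcal L$ commutes with each $\partial_a$, and the Killing form is $2N\Tr$,
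\[
\mathcal L\Gamma(x)-\sum_a\big(\partial_ax\,\partial_a\mathcal Lx+\partial_a\mathcal Lx\,\partial_ax\big)=2\sum_{a,a'}(\partial_a\partial_{a'}x)^2\geq\frac12\sum_{a,a'}([\partial_a,\partial_{a'}]x)^2=N\,\Gamma(x).
\]
Differentiating $T_r\Gamma(T_{s-r}f)$ in $r$ gives $\|\Gamma(T_sf)\|\leq e^{-Ns}\|\Gamma(f)\|$. Moreover,
\[
[E_{ij},f]=\big(F(w-e_i+e_j)-F(w)\big)E_{ij},\qquad\text{so}\qquad\Gamma(f)=\sum_{i,j}[E_{ij},f]^*[E_{ij},f]\leq b^2\Lambda .
\]
From $f=-\int_0^\infty\mathcal LT_sf\,ds$ we get
\[
\tau(fe^{\beta f})=\int_0^\infty\sum_a\tau(\partial_aT_sf\cdot\partial_ae^{\beta f})\,ds .
\]
In an eigenbasis of $f$, with eigenvalues $f_x$, we have $|(\partial_ae^{\beta f})_{xy}|\leq\frac{|\beta|}2(e^{\beta f_x}+e^{\beta f_y})|(\partial_af)_{xy}|$. The Cauchy--Schwarz inequality along each row bounds the integrand by $|\beta|e^{-Ns/2}b^2\Lambda\,\tau(e^{\beta f})$. Thus the derivative of $\log\tau(e^{\beta f})$ has modulus at most $2|\beta|b^2\Lambda/N$. Integrate from zero.

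(2) Put $\varrho_i=\frac{N+1}2-i$ and $\ell=\lambda+\varrho$. Let $\mathrm h_r$ and $\mathrm p_r$ be the complete symmetric polynomials and the power sums. Weyl's character formula at $(e^x,1,\dots,1)$, see \cite{GP}, reads
\[
\tau(e^{xw_j})\Big(\frac{\sinh(x/2)}{x/2}\Big)^{N-1}=\sum_{r\geq0}\frac{\mathrm h_r(\ell)\,x^r}{N(N+1)\cdots(N+r-1)}.
\]
Since $\mathrm p_1(\ell)=0$, we have $\mathrm h_2=\mathrm p_2/2$ and $\mathrm h_4=\mathrm p_2^2/8+\mathrm p_4/4$. Also $\mathrm p_2(\ell)=\mathrm p_2(\varrho)+\Lambda$ and $\mathrm p_2(\varrho)=N(N^2-1)/12$. Subtract the same identity for $\lambda=0$ and compare coefficients. This gives the first two moments, and
\[
\tau(w_j^4)=\frac{3\Lambda^2+6\Lambda\mathrm p_2(\varrho)+6(\mathrm p_4(\ell)-\mathrm p_4(\varrho))}{N(N+1)(N+2)(N+3)}-\frac{(N-1)\sigma^2}2 .
\]
The contribution of $6\Lambda\mathrm p_2(\varrho)$ is at most $(N-1)\sigma^2/2$. Finally, \eqref{eq:cas} gives
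\[
\mathrm p_4(\ell)-\mathrm p_4(\varrho)\leq C\sum_i(\lambda_i^4+N^3|\lambda_i|)\leq C(\Lambda^2+N^2\Lambda).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:boot}}]
Let $\gamma\leq1/64$ be a small absolute constant, and define $\theta>0$ by $\theta^2\Lambda/N=\gamma k$. Then $\theta^2\sigma^2\leq\gamma$, and $\theta^2\leq2\gamma$ by \eqref{eq:cas}. Let $F=\sum_j\sin^2(\theta w_j)$. From $\sin^2x\geq x^2-x^4/3$ and Lemma \ref{lem:weights}(2) we get $\tau F\geq N\theta^2\sigma^2/2\geq\gamma k/4$, provided $\gamma$ is small enough.

Put $J=\prod_j\cos^2(\theta w_j)$. Fixed vectors have weight zero, so $P_\rho\leq J\leq e^{-F/32}$. Lemma \ref{lem:weights}(1), with $b=2\theta$ and $\beta=-1/32$, gives $\tau J\leq e^{-\gamma k/256}$.

Let $Y=\theta\sum_jy_jw_j$, where the $y_j$ are independent and each is a sum of two independent signs. Then $J=\E_y\cos Y$. The Taylor polynomial $p$ of degree $4k$ of the cosine satisfies
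\[
\cos x\leq p(x)\leq\cos x+\frac{x^{4k}}{(4k)!}\leq\cos x+16^{-k}\cosh2x\qquad(x\in\mathbb R).
\]
Lemma \ref{lem:weights}(1), with $b=4\theta$, gives $\tau(\cosh2Y)\leq e^{64\gamma k}\leq e^k$. Hence $Q=\E_yp(Y)$ satisfies $Q\geq P_\rho$ and $\tau Q\leq2e^{-\gamma k/256}$.

For a unit vector $\xi$, put $f(g)=\langle\rho(g)\xi,Q\rho(g)\xi\rangle\geq0$. Each $\rho(g)^*w_j\rho(g)$ is a quadratic polynomial in $g$ and $\bar g$. Hence $f\in\mathcal P_{8k}$, whatever the degree of $\rho$. By Schur's lemma, $\int f=\tau Q$. Jensen's inequality and \eqref{eq:density} now give
\[
\|P_\rho\hat\nu(\rho)\xi\|^2\leq\int\|P_\rho\rho(g)\xi\|^2\,d\nu\leq\int f\,d\nu\leq2\tau Q\leq4e^{-\gamma k/256}.\qedhere
\]
\end{proof}

\subsection{Comparison with Haar measure}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:high}}]
Let $r=\min(\lfloor L/2\rfloor,N^2)$ and $K_j=H_{2j-1}W_{2j-1}H_{2j}$. Let $\Omega$ be the event that $K_1,\dots,K_r$ all satisfy \eqref{eq:good}. Lemma \ref{lem:rip} bounds $\PP(\Omega^c)$. Since $\varepsilon_t$ is convex, we may condition further on the matrices $W_{2j-1}$, $j\leq r$. Then $\hat\nu(\rho)$ is $\prod_{j\leq r}P_\rho\rho(K_j)P_\rho$ times a contraction.

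Suppose that $s\leq N/2$ and that $C_0\delta_s(K_j)\leq\theta$ for $r_0$ consecutive indices $j$. By Proposition \ref{prop:key}, any law $\nu_0$ whose Fourier transform contains the corresponding $r_0$ factors satisfies
\begin{equation}\label{eq:low}
\varepsilon_{2s}(\nu_0)\leq\sum_{m=2}^s\big(9N^4\theta^{r_0}\big)^m .
\end{equation}
The right side is at most $N^{-6}$ if $\theta^{r_0}\leq N^{-10}$. In case (1), take $s=\lceil t/2\rceil$, $\theta=N^{-\epsilon/3}$ and $r_0=r\geq30/\epsilon$.

In case (2), take $s=\lfloor N/\log^5N\rfloor$, $\theta=1/e$ and $r_0=\lceil10\log N\rceil$. By \eqref{eq:low}, the degrees up to $2s$ contribute at most $N^{-6}$. Split the $K_j$ into groups of $r_0$ consecutive factors. The product of one group, with uniform monomial matrices between its factors and at both ends, satisfies \eqref{eq:low}. Lemma \ref{lem:boot} applies to it with $k=\lfloor s/4\rfloor$. The degrees between $2s$ and $t$ therefore contribute at most
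\[
(3N^2)^t\,(2e^{-ck})^{\lfloor r/r_0\rfloor}\leq(3N^2)^t\exp\big(-c'C_1(N+t)\log N\big),
\]
with $c'>0$ absolute. This is at most $N^{-6}$ if $C_1$ is large enough.
\end{proof}

\section{Local Eigenvalue Statistics}\label{sec:local}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}}]
Let $\Omega$ be the intersection of the events of Proposition \ref{prop:high} for $U_1,\dots,U_q$. The chains remain independent given $\Omega$. For polynomials $f$ of degree $t$ in the ranges of that proposition, \eqref{eq:density} gives
\begin{equation}\label{eq:rel}
\Big|\E[f\mid\Omega]-\int f\Big|\leq N^{-4}\int|f|.
\end{equation}

The spectra of $X$ and $X'$ lie in a fixed interval $[-R,R]$. By Jackson's theorem, for $d\geq2j$ a function $\varphi$ is within $(\pi R/d)^j\sup|\varphi^{(j)}|$ of a polynomial of degree $d$ on this interval. If $\varphi$ is smooth at scale $\eta$, take $d=\lceil\eta^{-1}\log^3N\rceil$ and $j=\lceil\log N\rceil$. The error is then at most $a(C/\log N)^j$, which is $O(N^{-D})$ for every $D$.

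(1) Replace each $\varphi_i$ by such a polynomial $p_i$, and put $f=\prod_i\Tr p_i(X)$. Then $|f|\leq(CN)^k$, and $f$ has degree $O(\eta^{-1}\log^3N)$. In the first case this degree is at most $N^{1-\epsilon/2}$, and Proposition \ref{prop:high}(1) applies. In the second case it is $O(N\log^3N)$, and Proposition \ref{prop:high}(2) applies. The claim follows from \eqref{eq:rel}, since $\Omega^c$ contributes $O(N^{-D})$.

(2) Let $\eta=N^{-0.7}$. Choose $\varphi$ smooth at scale $\eta$, with $0\leq\varphi\leq1$, equal to $0$ up to $E_N$ and to $1$ from $E_N+\eta$ on. For $\beta>0$,
\[
\mathbf 1\{\lambda_{\max}(X)\leq E_N\}\leq e^{-\beta\Tr\varphi(X)}\leq\mathbf 1\{\lambda_{\max}(X)\leq E_N+\eta\}+e^{-\beta}.
\]
It thus suffices to show, for each fixed $\beta$, that the expectations of the middle term for $X$ and $X'$ differ by $o(1)$. Choose a polynomial $p$ of degree $d$ with $\varphi\leq p\leq\varphi+N^{-2}$ on $[-R,R]$. Put $S=\Tr p(X)\geq0$ and $J=\lceil N^{0.28}\rceil$. We may replace $\Tr\varphi(X)$ by $S$.

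We claim that $\|S'\|_{L^J}=o(J)$, where $S'=\Tr p(X')$. Let $\psi$ be continuous, equal to $0$ up to $E_N-N^{-1/2}\log N$, equal to $1$ from $E_N$ on, and linear in between. Put $Z=\|\psi(X')\|_{\mathrm{HS}}$. Then $S'\leq Z^2+1$, and $\E Z\leq N^{0.13}$ by hypothesis. By the Hoffman--Wielandt inequality, $Z$ is Lipschitz in the Haar unitaries for the Hilbert--Schmidt norm, with constant $C\sqrt N/\log N$. A $b$-Lipschitz function of independent Haar unitaries exceeds its mean by $y$ with probability at most $\exp(-cNy^2/b^2)$; see \cite{MM}. Hence $\|Z\|_{L^{2J}}\leq N^{0.13}+C\sqrt J/\log N$, which proves the claim.

By Taylor's theorem, the polynomials
\[
f_\pm=\sum_{j<J}\frac{(-\beta S)^j}{j!}\pm\frac{(\beta S)^J}{J!}
\]
satisfy $f_-\leq e^{-\beta S}\leq f_+$. The claim gives $\int(f_+-f_-)=o(1)$, and so $\int|f_\pm|\leq1+o(1)$. Their degree is $O(dJ)\leq N^{0.99}$. As $L\geq10^4$, inequality \eqref{eq:rel} applies to both. It follows that $\E[e^{-\beta S}\mid\Omega]=\E e^{-\beta S'}+o(1)$, and $\PP(\Omega)\to1$.
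\end{proof}

\section{Concluding remarks}\label{sec:end}

\begin{enumerate}
\item The thresholds three and four are exact for the class of all Hadamard matrices. The critical examples in Theorem \ref{thm:sharp} are real, and reality enters only in the last case of Lemma \ref{lem:M}. We do not know the exact thresholds for the Fourier matrix.

\item The range of Proposition \ref{prop:high} is nearly optimal. Suppose that $\nu$ is carried by the values of a chain and that $\varepsilon_{2t}(\nu)<1$. Applying \eqref{eq:density} to $|f|^2$ shows that no non-zero $f\in\mathcal P_t$ vanishes on all these values. For fixed permutations, $f(U)$ is a Laurent polynomial of degree at most $t$ in each phase. Counting dimensions gives
\[
\binom{N^2+t}{t}\leq\big(N!\,(2t+1)^N\big)^{L+1},
\]
so bounded $L$ forces $t=O(N)$. Our method therefore does not give bulk statistics for chains of bounded length. We leave open whether they agree with the Haar ones for every polynomial $X$.

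\item Our monomial matrices carry uniform complex phases, where \cite{AF,VB} use signs. The analogous comparison of signed permutations and real Hadamard matrices with Haar orthogonal matrices is not treated here. Its thresholds may differ, because orthogonal tensors can also be contracted along the pairs of legs responsible for the last case of Lemma \ref{lem:M}.
\end{enumerate}

\end{document}
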